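\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\no}{\mathbb{N}_0}
\newcommand{\real}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\sd}{\mathcal{S}(\rd)}
\newcommand{\Gp}{\mathcal{G}_p}
\newcommand{\Mf}{\mathcal{M}_{\varphi,p}}
\newcommand{\Ef}{\mathcal{E}^{s}_{\varphi,p,q}}
\newcommand{\Ea}{\mathcal{E}^{s_1}_{\varphi_1,p_1,q_1}}
\newcommand{\Eb}{\mathcal{E}^{s_2}_{\varphi_2,p_2,q_2}}
\newcommand{\eb}{\hookrightarrow}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rr}{\mathsf{r}}

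\begin{document}

\title{Embeddings of generalised Triebel-Lizorkin-Morrey spaces:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Haroske, Liu, Moura and Skrzypczak on the embedding $\Ea(\rd)\eb\Eb(\rd)$ of generalised Triebel-Lizorkin-Morrey spaces. Sufficiency follows from one pointwise inequality, and necessity from explicit Schwartz functions. No wavelets, atoms or maximal functions occur in the argument. It also closes the gap between the necessary and the sufficient conditions which remained for $p_1<p_2$, so that a single criterion covers all admissible parameters.
\end{abstract}

\section*{Introduction}

The generalised Morrey spaces $\Mf(\rd)$ of Mizuhara and Nakai, cf.\ \cite{nak94}, measure the $L_p$-averages of a function over cubes against a prescribed function $\varphi$ of the side length. Nakamura, Noi and Sawano \cite{nns16} built on them the Besov-Morrey scale $\mathcal{N}^s_{\varphi,p,q}(\rd)$ and the Triebel-Lizorkin-Morrey scale $\Ef(\rd)$. Our subject is the embedding
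\begin{equation}\label{emb}
\Ea(\rd)\eb\Eb(\rd).
\end{equation}

For powers $\varphi_i(t)=t^{d/u_i}$ it was characterised by Haroske and Skrzypczak \cite{hs14}. Haroske, Moura and Skrzypczak \cite{hms22} solved the corresponding problem for the scale $\mathcal{N}^s_{\varphi,p,q}(\rd)$. The general embedding \eqref{emb} is the subject of the main theorem of Haroske, Liu, Moura and Skrzypczak \cite{hlms}, recalled as Theorem~\ref{old} below. It gives a criterion for $p_1\ge p_2$. For $p_1<p_2$ it gives a necessary and a sufficient condition, which agree if $\varphi_1$ is equivalent to a suitable power near $0$.

The proof in \cite{hlms} passes to sequence spaces by a wavelet characterisation, which rests on atomic decompositions and vector-valued maximal inequalities. It also uses the embedding theorem of \cite{hms22}, the identification of $\Ef(\rd)$ with a Triebel-Lizorkin-type space, and a Gagliardo-Nirenberg inequality. The recent study \cite{hms26} of spaces on domains is based on wavelets as well. We know of no other proof.

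Here we argue directly from the definition. The only result we quote from the theory of these spaces is that they are well defined, that is, independent of the chosen frequency decomposition. The outcome, Theorem~\ref{main}, is stronger than Theorem~\ref{old}. Let $\varphi_1(1)=\varphi_2(1)=1$ and $\varrho=\min(1,p_1/p_2)$. Then \eqref{emb} holds if, and only if,
\[
\sup_{j\in\no}\ \sup_{\nu\in\mathbb{Z},\,\nu\le j}\ 2^{j(s_2-s_1)}\,\frac{\varphi_2(2^{-\nu})}{\varphi_1(2^{-\nu})^{\varrho}}\,\varphi_1(2^{-j})^{\varrho-1}<\infty
\]
and, in case of $s_1=s_2$, also $q_1\le q_2$. As far as we know, the sufficiency is new in this generality when $p_1<p_2$.

The ideas have well-known sources. The displayed expression comes from \cite{hms22}, and its boundedness was shown to be necessary in \cite{hlms}. Balancing a pointwise bound against a uniform one is Hedberg's method \cite{hed72}; see \cite{ge09} for its use in generalised Morrey spaces. Our high-frequency estimate is a variant of Oru's inequality, cf.\ \cite{bm01}, which also underlies the argument in \cite{hlms}. The simplification comes from applying it separately for each side length of the cubes, and with the exact bound $\varphi_1(2^{-j})^{-1}$ for the $j$-th frequency block instead of a power of $2^j$. Sparse families of small cubes serve as test objects in \cite{hs12,hms22} at the level of sequences. We replace the sequences by modulated band-limited functions, a standard device in the classical theory \cite{t83}.

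Section~\ref{prelim} contains the definitions, and Section~\ref{band} two lemmas on band-limited functions. In Section~\ref{sect-emb} we prove the criterion, deduce Theorem~\ref{old} from it, and discuss some examples.

\section{Preliminaries}\label{prelim}

We write $\no=\nat\cup\{0\}$, $\nu_+=\max(\nu,0)$ and $|\xi|_\infty=\max_i|\xi_i|$. The dyadic cubes $Q_{j,m}=2^{-j}(m+[0,1)^d)$, $j\in\mathbb{Z}$, $m\in\zd$, form the family $\mathcal{Q}$, and $\ell(P)$ is the side length of a cube $P$. The spectrum of a tempered distribution is the support of its Fourier transform. Constants implied by $\lesssim$ and $\sim$ may depend on the spaces and on the fixed auxiliary functions, but never on $f$, $x$ or the indices $j,k,\nu$.

\subsection{Generalised Morrey spaces}

For $0<p<\infty$, the class $\Gp$ consists of the functions $\varphi:(0,\infty)\to(0,\infty)$ with
\begin{equation}\label{Gp}
1\le\frac{\varphi(t)}{\varphi(r)}\le\Big(\frac tr\Big)^{d/p},\qquad 0<r\le t<\infty .
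\end{equation}
Such functions are continuous. We always normalise them by $\varphi(1)=1$.

\begin{definition}
Let $0<p<\infty$ and $\varphi\in\Gp$. A measurable function $h$ belongs to $\Mf(\rd)$ if
\[
\|h\mid\Mf\|:=\sup_{P\in\mathcal{Q}}\varphi(\ell(P))\Big(\frac1{|P|}\int_P|h(y)|^p\dint y\Big)^{1/p}<\infty .
\]
\end{definition}

The $\min(1,p)$-th power of this quasi-norm is countably subadditive. A translate of a dyadic cube is covered by $2^d$ dyadic cubes of the same size, so
\begin{equation}\label{transl}
\|h(\cdot-y)\mid\Mf\|\le 2^{d/p}\,\|h\mid\Mf\|,\qquad y\in\rd .
\end{equation}

\subsection{Generalised Triebel-Lizorkin-Morrey spaces}

Call a pair of non-negative functions $\eta_0,\eta\in C_c^\infty(\rd)$ admissible if $\eta_0(\xi)>0$ for $|\xi|_\infty\le1$, $\eta(\xi)>0$ for $\frac12<|\xi|_\infty\le 1$, and $0\notin\supp\eta$. Put $\eta_j=\eta(2^{-j}\cdot)$ for $j\in\nat$, and $\Delta_jf=(\eta_j\widehat f\,)^\vee$ for $j\in\no$.

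\begin{definition}[\cite{nns16}]\label{def-E}
Let $s\in\real$, $0<p<\infty$, $0<q\le\infty$ and $\varphi\in\Gp$. If $q<\infty$, suppose that there are $C,\varepsilon>0$ with
\begin{equation}\label{intc}
\frac{\varphi(r)}{\varphi(t)}\le C\Big(\frac rt\Big)^{\varepsilon},\qquad 0<r\le t<\infty .
\end{equation}
Then $\Ef(\rd)$ consists of all $f\in\mathcal{S}'(\rd)$ for which $\|f\mid\Ef\|:=\|S^s_qf\mid\Mf\|$ is finite, where
\[
S^s_qf(x):=\big\|\{2^{js}\Delta_jf(x)\}_{j\in\no}\mid\ell_q\big\| .
\]
\end{definition}

Under these assumptions,
\begin{equation}\label{lowsum}
\big\|\{\varphi(2^{-j})^{-1}\}_{0\le j<\nu}\mid\ell_q\big\|\lesssim\varphi(2^{-\nu})^{-1},\qquad\nu\in\nat .
\end{equation}
For $q=\infty$ this is the monotonicity of $\varphi$. For $q<\infty$ one sums the bounds $\varphi(2^{-j})^{-1}\le C2^{-(\nu-j)\varepsilon}\varphi(2^{-\nu})^{-1}$ given by \eqref{intc}.

Any two admissible pairs give equivalent quasi-norms on $\Ef(\rd)$, see \cite[Theorem~1.4]{nns16}. We fix a pair with $\eta_0(\xi)=1$ for $|\xi|_\infty\le1$, $\eta(\xi)=1$ for $\frac12\le|\xi|_\infty\le1$, and
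\[
\supp\eta_0\subset\{|\xi|_\infty<\tfrac54\},\qquad \supp\eta\subset\{\tfrac7{16}<|\xi|_\infty<\tfrac54\}.
\]
Then, for every $j\in\no$,
\begin{equation}\label{plateau}
\eta_j=1\quad\text{and}\quad\eta_k=0\ \ (k\ne j)\qquad\text{on}\quad\{\tfrac58\,2^j\le|\xi|_\infty\le\tfrac78\,2^j\}.
\end{equation}

\section{Band-limited functions}\label{band}

Fix a non-negative $\psi\in\sd$ with $\psi\ge1$ on $[0,1]^d$ and spectrum in $\{|\xi|\le\frac18\}$. One may take $\psi=|\omega(\kappa\,\cdot)|^2$, where $\widehat\omega\in C_c^\infty(\rd)$, $\omega(0)=2$, and $\kappa>0$ is small. Throughout this section $s,p,q,\varphi$ are as in Definition~\ref{def-E}.

\subsection{A uniform bound}

The first lemma is a local form of Nikol'skii's inequality, cf.\ \cite[Section~1.3.2]{t83}. We include its standard proof.

\begin{lemma}\label{nik}
For $f\in\Ef(\rd)$, $j\in\no$ and $x\in\rd$,
\[
2^{js}|\Delta_jf(x)|\lesssim\varphi(2^{-j})^{-1}\,\|f\mid\Ef\| .
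\]
\end{lemma}

\begin{proof}
The function $h=(\Delta_jf)(2^{-j}\cdot)$ has spectrum in $\{|\xi|_\infty\le\frac54\}$, and all its derivatives grow at most polynomially. So for each $x$ the product $w=h\,\psi(\cdot-x)$ is a Schwartz function with spectrum in $\{|\xi|_\infty\le2\}$. Hence $w=w*\Theta$ for a fixed $\Theta\in\sd$, and this gives $\|w\|_\infty\lesssim\|w\|_p$. Indeed, for $p\ge1$ use H\"older's inequality, and for $p<1$ use $\|w\|_\infty\lesssim\|w\|_1\le\|w\|_\infty^{1-p}\|w\|_p^p$. Since $\psi(0)\ge1$ and $\psi$ decays rapidly,
\begin{align*}
|h(x)|^p&\lesssim\int_{\rd}|h(y)|^p\psi(y-x)^p\dint y\lesssim\sup_{m\in\zd}\int_{Q_{0,m}}|h(y)|^p\dint y\\
&=\sup_{m\in\zd}\frac1{|Q_{j,m}|}\int_{Q_{j,m}}|\Delta_jf(y)|^p\dint y .
\end{align*}
It remains to note that $2^{js}|\Delta_jf|\le S^s_qf$.
\end{proof}

\subsection{Test functions}

Let $e_j(x)=\exp(\frac34\mathrm{i}\,2^jx_1)$, $j\in\no$. If $h_j\in\sd$ has spectrum in $\{|\xi|\le2^{j-3}\}$, then $e_jh_j$ has spectrum in the set appearing in \eqref{plateau}. So $\Delta_j(e_jh_j)=e_jh_j$, and $\Delta_k(e_jh_j)=0$ for $k\neq j$. For finitely many such functions we obtain
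\begin{equation}\label{exact}
\Big\|\sum_j e_jh_j\ \Big|\ \Ef\Big\|=\Big\|\,\big\|\{2^{js}h_j(\cdot)\}_j\mid\ell_q\big\|\ \Big|\ \Mf\Big\| .
\end{equation}
We shall apply this to bumps of width $2^{-j}$, placed at mutual distance $2^{-k}$ in a cube of side length $2^{-\nu}$.

\begin{lemma}\label{test}
Let $j\in\no$ and $\nu,k\in\mathbb{Z}$ with $\nu\le k\le j$. Put $Z=2^{-k}\zd\cap Q_{\nu,0}$ and $h_{\nu,k,j}=\sum_{z\in Z}\psi(2^j(\cdot-z))$. Then
\[
\|h_{\nu,k,j}\mid\Mf\|\sim\max\big\{\varphi(2^{-j}),\ \varphi(2^{-\nu})\,2^{(k-j)d/p}\big\}.
\]
In particular, $\psi=h_{0,0,0}\in\Mf(\rd)$.
\end{lemma}

\begin{proof}
Let $E$ be the union of the disjoint cubes $z+Q_{j,0}$, $z\in Z$, and fix $N>d/\min(1,p)$. The properties of $\psi$ give
\[
\chi_E\le h_{\nu,k,j}\lesssim\sum_{m\in\zd}(1+|m|)^{-N}\chi_E(\cdot-2^{-j}m).
\]
By subadditivity and \eqref{transl}, $\|h_{\nu,k,j}\mid\Mf\|\sim\|\chi_E\mid\Mf\|$. For a dyadic cube $P$ of side length $2^{-l}$ we have
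\[
\frac{|E\cap P|}{|P|}\le
\begin{cases}
1,& j\le l,\\
2^{(l-j)d},& k\le l\le j,\\
2^{(k-j)d},& \nu\le l\le k,\\
2^{(l-\nu)d}\,2^{(k-j)d},& l\le\nu,
\end{cases}
\]
with equality for $P=Q_{l,0}$. Take the $p$-th root and multiply by $\varphi(2^{-l})$. By \eqref{Gp}, the result is largest at $l=j$ in the first two ranges, and at $l=\nu$ in the last two.
\end{proof}

\section{Embeddings within the scale $\Ef(\rd)$}\label{sect-emb}

From now on $s_i\in\real$, $0<p_i<\infty$, $0<q_i\le\infty$ and $\varphi_i\in\mathcal{G}_{p_i}$ with $\varphi_i(1)=1$, $i=1,2$. We assume that $\varphi_i$ satisfies \eqref{intc} if $q_i<\infty$. Following \cite{hms22,hlms}, let
\[
\varrho=\min\Big(1,\frac{p_1}{p_2}\Big),\qquad
\alpha_j=\sup_{\nu\in\mathbb{Z},\,\nu\le j}\frac{\varphi_2(2^{-\nu})}{\varphi_1(2^{-\nu})^\varrho}\in[1,\infty],\quad j\in\no .
\]

\subsection{The known result}

The following theorem is stated for comparison only; we shall derive it from Theorem~\ref{main}. It involves the index
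\[
\rr=\rr_{\varphi_1}:=\sup\{r>0:\ t^{-d/r}\varphi_1(t)\text{ is non-increasing on }(0,1)\},
\]
which in \cite{hlms} is assumed to be finite when $p_1<p_2$.

\begin{theorem}[{\cite[Theorems~4.3 and 4.12]{hlms}}]\label{old}
\leavevmode
\begin{enumerate}[\bfseries\upshape (i)]
\item Let $p_1\ge p_2$. Then \eqref{emb} holds if, and only if,
\[
\alpha_0<\infty,\qquad \sup_{j\in\nat}2^{j(s_2-s_1)}\frac{\varphi_2(2^{-j})}{\varphi_1(2^{-j})}<\infty,
\]
and either $s_1>s_2$, or $s_1=s_2$ and $q_1\le q_2$.
\item Let $p_1<p_2$ and $\rr<\infty$. The embedding \eqref{emb} follows from
\begin{equation}\label{old-suff}
\alpha_0<\infty,\qquad\sup_{j\in\nat}2^{j(s_2-s_1+\frac d{\rr}(1-\varrho))}\alpha_j<\infty ,
\end{equation}
and it implies
\begin{equation}\label{old-nec}
\alpha_0<\infty,\qquad\sup_{j\in\nat}2^{j(s_2-s_1)}\alpha_j\,\varphi_1(2^{-j})^{\varrho-1}<\infty .
\end{equation}
These conditions are equivalent if $\lim_{t\to0}t^{-d/\rr}\varphi_1(t)<\infty$.
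\item In neither case can \eqref{emb} be compact.
\end{enumerate}
\end{theorem}

\subsection{A criterion for all parameters}

\begin{theorem}\label{main}
The continuous embedding \eqref{emb} holds if, and only if,
\begin{equation}\label{A}
K:=\sup_{j\in\no}2^{j(s_2-s_1)}\alpha_j\,\varphi_1(2^{-j})^{\varrho-1}<\infty
\end{equation}
and
\begin{equation}\label{B}
q_1\le q_2\quad\text{in case of}\quad s_1=s_2 .
\end{equation}
There is no choice of parameters for which it is compact.
\end{theorem}

\begin{proof}
Write $\delta=s_1-s_2$ and $S_i=S^{s_i}_{q_i}$.

\medskip
\emph{Step 1. Sufficiency.} Assume \eqref{A} and \eqref{B}, and let $\|f\mid\Ea\|\le1$. We claim that
\begin{equation}\label{point}
\varphi_2(2^{-\nu})\,S_2f(x)\lesssim1+\big(\varphi_1(2^{-\nu})\,S_1f(x)\big)^\varrho,\qquad\nu\in\mathbb{Z},\ x\in\rd .
\end{equation}
This is enough. Take the $L_{p_2}$-average of \eqref{point} over a dyadic cube $P$ of side length $2^{-\nu}$. As $\varrho p_2\le p_1$, H\"older's inequality bounds the average of the last term by
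\[
\bigg(\varphi_1(2^{-\nu})\Big(\frac1{|P|}\int_P S_1f(x)^{p_1}\dint x\Big)^{1/p_1}\bigg)^{\varrho}\le1 .
\]
Hence $\|f\mid\Eb\|\lesssim1$.

To prove \eqref{point}, fix $\nu$ and $x$, and put $g=S_1f(x)$ and $a_j=2^{js_1}|\Delta_jf(x)|$. We may assume $0<g<\infty$. By the definitions and Lemma~\ref{nik},
\begin{equation}\label{aj}
S_2f(x)=\|\{2^{-j\delta}a_j\}_j\mid\ell_{q_2}\|,\qquad a_j\le g,\qquad a_j\lesssim\varphi_1(2^{-j})^{-1}.
\end{equation}
Since $\alpha_j\ge1$ and $\varphi_1(2^{-j})\le1$, condition \eqref{A} yields
\begin{equation}\label{delta}
2^{-j\delta}\le K\varphi_1(2^{-j})^{1-\varrho}\le K,\quad j\in\no,\qquad\text{and so}\qquad\delta\ge0 .
\end{equation}

Consider first the indices $0\le j<\nu$, if there are any. From \eqref{aj}, \eqref{A} and $\alpha_j\ge\varphi_2(2^{-j})\varphi_1(2^{-j})^{-\varrho}$ we get $2^{-j\delta}a_j\lesssim\varphi_2(2^{-j})^{-1}$. By \eqref{lowsum}, these indices contribute at most a constant to the left-hand side of \eqref{point}.

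For $j\ge\nu_+$ put
\[
t_j=\frac{\varphi_2(2^{-\nu})}{\varphi_1(2^{-\nu})^\varrho}\,2^{-j\delta}g^{1-\varrho},\qquad v_j=\frac{a_j}g\in[0,1].
\]
Then $\varphi_2(2^{-\nu})\,2^{-j\delta}a_j=(\varphi_1(2^{-\nu})g)^\varrho\,t_jv_j$, so it remains to show that
\begin{equation}\label{goal}
\|\{t_jv_j\}_{j\ge\nu_+}\mid\ell_{q_2}\|\lesssim1 .
\end{equation}
By \eqref{aj} and \eqref{A}, with the convention $0^0=1$,
\begin{equation}\label{key}
t_jv_j^{1-\varrho}\le\alpha_j2^{-j\delta}a_j^{1-\varrho}\lesssim\alpha_j2^{-j\delta}\varphi_1(2^{-j})^{\varrho-1}\le K .
\end{equation}

Let $\delta>0$. As $v_j\le v_j^{1-\varrho^2}$, we have $t_jv_j\le t_j^{-\varrho}\,(t_jv_j^{1-\varrho})^{1+\varrho}\lesssim t_j^{-\varrho}$. Also $t_jv_j\le t_j$, and thus
\[
t_jv_j\lesssim\min(t_j,t_j^{-\varrho}).
\]
Now $\{t_j\}_j$ is a geometric progression with ratio $2^{-\delta}<1$. The indices with $t_j\le1$ and those with $t_j>1$ therefore each give a convergent geometric series whose terms are at most $1$. This proves \eqref{goal}.

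Let $\delta=0$, so that $q_1\le q_2$. If $\varrho=1$, then $t_j\lesssim1$ by \eqref{key}, and \eqref{goal} follows from $\|\{v_j\}_j\mid\ell_{q_2}\|\le\|\{v_j\}_j\mid\ell_{q_1}\|\le1$. If $\varrho<1$, then $\inf\varphi_1>0$ by \eqref{delta}. So $\varphi_1$ violates \eqref{intc}, which forces $q_1=q_2=\infty$, and \eqref{goal} follows from $t_jv_j\le t_jv_j^{1-\varrho}\lesssim1$.

\medskip
\emph{Step 2. Necessity.} Assume \eqref{emb}, and let $j\in\no$ and $\nu\le k\le j$. The function $h_{\nu,k,j}$ has spectrum in $\{|\xi|\le2^{j-3}\}$. Testing \eqref{emb} with $e_jh_{\nu,k,j}$, we obtain from \eqref{exact} and Lemma~\ref{test} that
\begin{equation}\label{tested}
2^{-j\delta}\varphi_2(2^{-\nu})\,2^{(k-j)d/p_2}\lesssim\max\big\{\varphi_1(2^{-j}),\ \varphi_1(2^{-\nu})\,2^{(k-j)d/p_1}\big\}.
\end{equation}
If $p_1\ge p_2$, take $k=j$. This gives $2^{-j\delta}\varphi_2(2^{-\nu})\lesssim\varphi_1(2^{-\nu})$ for all $\nu\le j$, which is \eqref{A}. If $p_1<p_2$, let $\gamma=\varphi_1(2^{-j})/\varphi_1(2^{-\nu})$. By \eqref{Gp}, $2^{(\nu-j)d/p_1}\le\gamma\le1$, so we can choose $k\in\{\nu,\dots,j\}$ with $2^{(k-j)d/p_1}\sim\gamma$. Then \eqref{tested} becomes $2^{-j\delta}\varphi_2(2^{-\nu})\gamma^\varrho\lesssim\varphi_1(2^{-j})$, which is again \eqref{A}.

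If $s_1=s_2$, test \eqref{emb} with $\sum_{j=1}^n2^{-js_1}e_j\psi$. By \eqref{exact}, the quasi-norms of this function in the two spaces are $n^{1/q_i}\|\psi\mid\mathcal{M}_{\varphi_i,p_i}\|$, $i=1,2$. Letting $n\to\infty$ gives $q_1\le q_2$.

\medskip
\emph{Step 3. Non-compactness.} Choose $z\in\zd$ so large that $\psi(y)\le\frac12$ for $|y|\ge|z|-\sqrt d$, and let $f_n=e_0\,\psi(\cdot-nz)$, $n\in\nat$. By \eqref{exact} and \eqref{transl} this sequence is bounded in $\Ea(\rd)$. For $n\ne n'$ we have $|f_n-f_{n'}|\ge\frac12$ on $Q_{0,nz}$, so $\|f_n-f_{n'}\mid\Eb\|\ge\frac12$ by \eqref{exact}. Thus no subsequence converges in $\Eb(\rd)$.
\end{proof}

\subsection{The cases $p_1\ge p_2$ and $p_1<p_2$}

\begin{proof}[Proof of Theorem~\ref{old}]
Let $p_1\ge p_2$, so that $\varrho=1$. Both \eqref{A} and the conditions in (i) imply $s_1\ge s_2$. In that case
\[
K=\sup_{\nu\in\mathbb{Z}}2^{\nu_+(s_2-s_1)}\frac{\varphi_2(2^{-\nu})}{\varphi_1(2^{-\nu})},
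\]
and separating $\nu\le0$ from $\nu\ge1$ gives (i).

Let $p_1<p_2$. Condition \eqref{old-nec} is the same as \eqref{A}, hence necessary. If $t^{-d/r}\varphi_1(t)$ is non-increasing on $(0,1)$, then by continuity it is at least $\varphi_1(1)=1$ there. Letting $r\to\rr$ we get $\varphi_1(2^{-j})\ge2^{-jd/\rr}$, so \eqref{old-suff} implies \eqref{A}. As $\alpha_j\ge1$ and $\rr<\infty$, it also implies $s_1>s_2$, so \eqref{B} is void and \eqref{emb} holds. If $t^{-d/\rr}\varphi_1(t)$ has a finite limit at $0$, then $\varphi_1(2^{-j})\sim2^{-jd/\rr}$, and \eqref{old-suff} and \eqref{old-nec} coincide. This proves (ii). Part (iii) is contained in Theorem~\ref{main}.
\end{proof}

\begin{example}
Let $\varphi_i(t)=t^{d/u_i}$ with $p_i\le u_i<\infty$. Then $\alpha_0<\infty$ means $u_1/u_2\le\varrho$, and in this case $\alpha_j=2^{jd(\varrho/u_1-1/u_2)}$. So \eqref{emb} holds if, and only if,
\[
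\frac{u_1}{u_2}\le\varrho,\qquad s_1-\frac d{u_1}\ge s_2-\frac d{u_2},
\]
and $q_1\le q_2$ when $s_1=s_2$. This recovers the criterion of \cite[Theorem~3.1]{hs14}.
\end{example}

\begin{example}
The sufficient condition \eqref{old-suff} can miss a whole interval of smoothness parameters. Let $p_1<p_2$ and $p_1<u<\infty$. Form a sequence $\{b_j\}_{j\in\nat}$ from consecutive blocks, the $n$-th block consisting of $n$ terms $d/u$ followed by $n$ terms $d/p_1$. Put $\varphi_1(t)=t^{d/p_1}$ for $t\ge1$ and $\varphi_1(2^{-j})=2^{-(b_1+\dots+b_j)}$, and let $\log\varphi_1$ be affine in $\log t$ between these points. Let $\varphi_2=\varphi_1^\varrho$. Then $\varphi_i\in\mathcal{G}_{p_i}$, both functions satisfy \eqref{intc}, $\alpha_j=1$, and $\rr=p_1$. Moreover, $b_1+\dots+b_j\le\frac{jd}2(\frac1u+\frac1{p_1})$, with equality at the end of each block. By Theorem~\ref{main}, the embedding \eqref{emb} holds exactly when
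\[
s_1-s_2\ge(1-\varrho)\,\frac d2\Big(\frac1u+\frac1{p_1}\Big),
\]
whereas \eqref{old-suff} asks for $s_1-s_2\ge(1-\varrho)\,d/p_1$.
\end{example}

\begin{remark}
For $p_1<p_2$, it follows from \eqref{delta} that \eqref{B} is relevant only if $\inf\varphi_1>0$. It cannot be dropped then. For instance, let $\varphi_1(t)=\max(1,t^{d/p_1})$, $\varphi_2(t)=t^{d/p_2}$, $s_1=s_2$ and $q_1=\infty$. Here $K=1$, but \eqref{emb} holds only for $q_2=\infty$. In this example $\rr=\infty$, a case not covered by Theorem~\ref{old}.
\end{remark}

\begin{remark}
The Triebel-Lizorkin-type spaces $F^{s,\varphi}_{p,q}(\rd)$ of \cite{hlms} coincide with $\Ef(\rd)$ under the assumptions of Definition~\ref{def-E}, see \cite[Proposition~A.2]{nns16} and \cite[Theorem~3.1(i)]{hlms}. Theorem~\ref{main} therefore characterises the embeddings within that scale, too.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bm01} H.~Brezis and P.~Mironescu, Gagliardo-Nirenberg, composition and products in fractional Sobolev spaces, \emph{J. Evol. Equ.} 1 (2001), 387--404.

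\bibitem{ge09} H.~Gunawan and Eridani, Fractional integrals and generalized Olsen inequalities, \emph{Kyungpook Math. J.} 49 (2009), 31--39.

\bibitem{hlms} D.D.~Haroske, Z.~Liu, S.D.~Moura and L.~Skrzypczak, Embeddings of generalised Morrey smoothness spaces, \emph{Acta Math. Sin. (Engl. Ser.)} 41 (2025), 413--456. Statements and their numbers are quoted from arXiv:2310.18282.

\bibitem{hms22} D.D.~Haroske, S.D.~Moura and L.~Skrzypczak, Wavelet decomposition and embeddings of generalised Besov-Morrey spaces, \emph{Nonlinear Anal.} 214 (2022), 112590; arXiv:2009.03273.

\bibitem{hms26} D.D.~Haroske, S.D.~Moura and L.~Skrzypczak, Compact embeddings of generalised Morrey smoothness spaces on bounded domains, arXiv:2603.06129 (2026).

\bibitem{hs12} D.D.~Haroske and L.~Skrzypczak, Continuous embeddings of Besov-Morrey function spaces, \emph{Acta Math. Sin. (Engl. Ser.)} 28 (2012), 1307--1328.

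\bibitem{hs14} D.D.~Haroske and L.~Skrzypczak, On Sobolev and Franke-Jawerth embeddings of smoothness Morrey spaces, \emph{Rev. Mat. Complut.} 27 (2014), 541--573.

\bibitem{hed72} L.I.~Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972), 505--510.

\bibitem{nak94} E.~Nakai, Hardy-Littlewood maximal operator, singular integral operators and the Riesz potentials on generalized Morrey spaces, \emph{Math. Nachr.} 166 (1994), 95--103.

\bibitem{nns16} S.~Nakamura, T.~Noi and Y.~Sawano, Generalized Morrey spaces and trace operator, \emph{Sci. China Math.} 59 (2016), 281--336; arXiv:1605.08500.

\bibitem{t83} H.~Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

\end{thebibliography}

\end{document}
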